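\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\zero}{{\mathbf{0}}}
\newcommand{\one}{{\mathbf{1}}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\textbf{A short proof of the classification of\\
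$\mathbb{Z}_{p^s}$-linear generalized Hadamard codes}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bhunia has recently proved that the $\Z_{p^s}$-linear generalized Hadamard
codes $H_p^{t_1,\dots,t_s}$ with $s\geq2$ and $t_1\geq2$ are pairwise
nonequivalent.  His proof is an induction on derived codes, and it relies on
the known kernels of these codes and on the rank formulas over $\Z_4$ and
$\Z_8$.  We give a short direct proof, valid for all primes at once.  For two
coordinates, we count the ways of completing them to a four-term linear
relation satisfied by all codewords.  One carry computation determines these
counts, and $s,t_1,\dots,t_s$ can be read from the set of their values.  The
proof uses no kernel, no rank and no induction, and it has no exceptional
case.
\end{abstract}

\section{Introduction}\label{sec:intro}

Fix a prime $p$, and write $\Z_{p^s}$ for the integers modulo $p^s$.  By a
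code of length $N$ over $\Z_p$ we mean a nonempty set of vectors of $\Z_p^N$.
The entry of a vector $c$ at the coordinate $x$ is written $c(x)$, and $\zero$
and $\one$ are the constant vectors with entries $0$ and $1$.  A monomial map
of $\Z_p^N$ multiplies each entry by a nonzero scalar, which may depend on the
coordinate, and then permutes the coordinates.  We call two codes $C$ and $D$
\emph{equivalent} when $D=\yy+\mu(C)$ for some vector $\yy$ and some monomial
map $\mu$, and \emph{permutation equivalent} when one can take $\yy=\zero$ and
all the scalars equal to $1$.  These are the notions used in \cite{Full}.

A square matrix over $\Z_p$ is a generalized Hadamard (GH) matrix if all the
elements of $\Z_p$ occur equally often in the difference of any two of its
rows.  When its first row and column are zero, its rows and their translates
by the multiples of $\one$ form a \emph{GH code} \cite{DRV}.  Thus, a GH code
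contains $\zero$ and $\one$, and the difference of two of its codewords either
is constant or takes every value in $\Z_p$.

The Gray map of $\Z_4$ \cite{HKCSS} was extended to $\Z_{2^s}$ in
\cite{Carlet} and to $\Z_{p^s}$ in \cite{GS}.  The image of a subgroup of
$\Z_{p^s}^n$ under this map is called a $\Z_{p^s}$-linear code.  For integers
$t_1\geq1$ and $t_2,\dots,t_s\geq0$, a $\Z_{p^s}$-linear GH code
$H_p^{t_1,\dots,t_s}$ is constructed in \cite{KernelZ2s} for $p=2$ and in
\cite{HadamardZps} for all $p$.  Its length is $p^t$, where
\begin{equation}\label{eq:length}
t+1=st_1+(s-1)t_2+\cdots+t_s.
\end{equation}
Following \cite{Full}, we call $(t_1,\dots,t_s)$ the parameters of the code,
and we say that the code is \emph{reduced} when $s\geq2$ and $t_1\geq2$.

The first classification results for this family came from two invariants, the
dimension of the linear span of a code $C$ (its rank) and the dimension of its
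kernel $\{c:c+C=C\}$.  They settle the alphabets $\Z_4$ \cite{Krotov,PRV} and
$\Z_8$ \cite{Z8}, and they give partial results for the other alphabets
\cite{KernelZ2s,HadamardZps}.  The equivalences found in
\cite{EquivZ2s,EquivZps} leave only the reduced codes and one linear code to
be compared.  The problem was solved by Bhunia \cite[Theorem 7.2]{Full}, who
showed that reduced codes with different parameters are never equivalent.
Building on \cite{Profiles}, he uses the known kernel to split the coordinates
into blocks, proves that the blocks are interchangeable, and identifies the
restriction to one block as a code of the family over $\Z_{p^{s-1}}$.  This
last code depends on the parity of $p$.  An induction then covers all pairs of
codes except for one infinite binary family, for which the rank formulas of
\cite{PRV,Z8} are needed.  Afterwards, Wang and Shi \cite{WangShi} expressed
the rank for $p=2$ as a polynomial in the parameters, with explicit
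coefficients for $s\leq5$, and discussed its use for distinguishing codes.
They quote the classification from \cite{Full}, and we know of no other proof
of it for all primes.

In this paper, we prove Bhunia's theorem by computing a single invariant.  Say
that four coordinates form a closed quadruple if
$c(x_1)-c(x_2)=c(x_3)-c(x_4)$ for all codewords $c$.  For each pair
$(x_1,x_2)$, count the coordinates $x_3$ which extend it to a closed
quadruple.  The invariant is the set of these counts.  The columns of the
generator matrix behind $H_p^{t_1,\dots,t_s}$ are indexed by an abelian group
$G$, and we show that the counts are, up to explicit factors, the orders of
the subgroups $\{\zz\in G:p^k\zz=\zero\}$.  The main result, Theorem
\ref{thm:main}, follows at once.  The only result quoted in its proof is that
the codes are GH codes.

The ingredients have the following origins.  For binary Hadamard matrices,
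closed quadruples are classical.  Their number is an entry of the profile of
Cooper, Milas and Wallis \cite{CMW}, and we take the name from Orrick
\cite{Orrick}, who also discusses their relation to words of weight four.  The
description of the codewords as affine maps on a group appears in \cite{KV}
for $\Z_4$, and our indexing of the coordinates is essentially that of
\cite{Full}.  Linear relations among the columns are used to compute ranks in
\cite{OddPrimes,WangShi}.  Identities for the carries of the Gray map, such as
Lemma \ref{lem:carry}, are standard in the study of linearity and kernels
\cite{HKCSS,KernelZ2s,HadamardZps}.  What we add is the determination of the
closed quadruples of these codes, and the observation that they give the
parameters.

Section \ref{sec:prelim} describes the Gray map and the codes.  Section
\ref{sec:spectrum} defines the invariant, Section \ref{sec:quadruples}
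computes it for the reduced codes, and Section \ref{sec:classification}
deduces the classification.  Section \ref{sec:counting} recovers the number of
equivalence classes, and Section \ref{sec:conclusions} contains some closing
comments.

\section{Preliminaries}\label{sec:prelim}

This section sets up the notation and records two elementary facts.  We omit
the subscript $p$ from the names of the codes.

The digits $a_0,\dots,a_{s-1}\in\{0,\dots,p-1\}$ of $a\in\Z_{p^s}$ are defined
by $a=\sum_i a_ip^i$.  The Gray image $\phi_s(a)$ has one entry for each
$h=(h_0,\dots,h_{s-2})\in\Z_p^{s-1}$, namely
\begin{equation}\label{eq:gray}
\phi_s(a)_h=a_{s-1}+\sum_{i=0}^{s-2}h_ia_i\in\Z_p.
\end{equation}

\begin{lemma}\label{lem:carry}
Let $s\geq2$, $a\in\Z_{p^s}$ and $b\in p^{s-2}\Z_{p^s}$.  Put $\gamma(a,b)=1$
if the integer $a_{s-2}+b_{s-2}$ is at least $p$, and $\gamma(a,b)=0$
otherwise.  Then, for all $h$,
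$$
\phi_s(a+b)_h-\phi_s(a)_h-\phi_s(b)_h=\gamma(a,b).
$$
\end{lemma}

\begin{proof}
The digits of $b$ of index less than $s-2$ are zero.  Hence, modulo $p$, we
have $(a+b)_i=a_i+b_i$ for $i\leq s-2$, and
$(a+b)_{s-1}=a_{s-1}+b_{s-1}+\gamma(a,b)$.  Now apply \eqref{eq:gray}.
\end{proof}

Given the parameters $(t_1,\dots,t_s)$, put $m=t_1+\cdots+t_s$ and
$$
G=\Z_{p^s}^{\,t_1-1}\times(p\Z_{p^s})^{t_2}\times\cdots\times
(p^{s-1}\Z_{p^s})^{t_s}\subseteq\Z_{p^s}^{m-1}.
$$
Let $\cH$ be the group generated by the rows of the matrix with columns
$(1,\zz)^T$, $\zz\in G$.  In other words, $\cH$ consists of the maps
$$
u:G\rightarrow\Z_{p^s},\qquad u(\zz)=a+\bb\cdot\zz,
$$
with $a\in\Z_{p^s}$ and $\bb\in\Z_{p^s}^{m-1}$.  We write $u_i(\zz)$ for the
digit of index $i$ of $u(\zz)$.  The code $H^{t_1,\dots,t_s}$ has the pairs
$(\zz,h)\in G\times\Z_p^{s-1}$ as coordinates.  Its codewords are the vectors
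$\Phi(u)$, $u\in\cH$, given by
\begin{equation}\label{eq:codeword}
\Phi(u)(\zz,h)=\phi_s\bigl(u(\zz)\bigr)_h
=u_{s-1}(\zz)+\sum_{i=0}^{s-2}h_iu_i(\zz).
\end{equation}

\begin{theorem}[\cite{KernelZ2s,HadamardZps}]\label{thm:GH}
Every code $H^{t_1,\dots,t_s}$ is a GH code over $\Z_p$.
\end{theorem}

For $0\leq k\leq s$, let $G_k=\{\zz\in G:p^k\zz=\zero\}$.  The index of
$G_{k-1}$ in $G_k$ is $p$ raised to the number of cyclic factors of $G$ of
order at least $p^k$.  That is,
\begin{equation}\label{eq:orders}
|G_k|/|G_{k-1}|=p^{\,t_1+\cdots+t_{s-k+1}-1}\qquad(1\leq k\leq s).
\end{equation}
We write $\zz\equiv\ww$ when $\ww-\zz\in G_1$.

\begin{lemma}\label{lem:values}
Let $\zz,\ww\in G$, and let $p^k$ be the order of $\ww-\zz$.
\begin{enumerate}
\item[(i)] Every $u\in\cH$ satisfies $u(\ww)-u(\zz)\in p^{s-k}\Z_{p^s}$.  In
particular, $u_i(\ww)=u_i(\zz)$ for $i<s-k$.
\item[(ii)] If $s-k\leq i\leq s-1$, then some $u\in p^{\,i-s+k}\cH$ satisfies
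$u(\zz)=0$ and $u(\ww)=p^i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) holds because $p^k\,\bb\cdot(\ww-\zz)=0$ for all $\bb$.  For (ii),
one entry of $\ww-\zz$ is $p^{s-k}$ times a unit, so
$\bb\cdot(\ww-\zz)=p^{s-k}$ for some $\bb$.  Take
$u(\yy)=p^{\,i-s+k}\,\bb\cdot(\yy-\zz)$.
\end{proof}

\section{Closed quadruples and the spectrum}\label{sec:spectrum}

Here we define the invariant for an arbitrary GH code.  We use the signs
$(\eps_1,\eps_2,\eps_3,\eps_4)=(1,-1,-1,1)$.

\begin{definition}\label{def:closed}
Let $C$ be a code over $\Z_p$.  A quadruple $(x_1,x_2,x_3,x_4)$ of
coordinates, not necessarily distinct, is \emph{closed} if
$\sum_{j=1}^4\eps_jc(x_j)=0$ for all $c\in C$.  We denote by $\nu(x_1,x_2)$
the number of coordinates $x_3$ such that $(x_1,x_2,x_3,x_4)$ is closed for
some $x_4$.  The \emph{spectrum} $\Sigma(C)$ is the set of values of $\nu$.
\end{definition}

A closed quadruple stays closed when $x_2$ and $x_3$ are exchanged.  For
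$p=2$, it stays closed under every reordering.

\begin{lemma}\label{lem:invariance}
Equivalent GH codes have the same spectrum.
\end{lemma}

\begin{proof}
Let $D=\yy+\mu(C)$.  As $\zero,\one\in C$, the vector $\mu(\one)$ is a
difference of two codewords of $D$.  It has no zero entry, so it is constant.
Hence, $\mu$ is a permutation $\pi$ of the coordinates times a single scalar
$\alpha\neq0$.  For $c\in C$ and $d=\yy+\mu(c)$, we get
$$
\sum_j\eps_j\,d(\pi(x_j))
=\sum_j\eps_j\,\yy(\pi(x_j))+\alpha\sum_j\eps_j\,c(x_j).
$$
Both codes contain $\zero$, so in each of them a quadruple is closed exactly
when its signed sum is the same for all codewords.  Therefore, $\pi$ maps the
closed quadruples of $C$ onto those of $D$.
\end{proof}

\section{The closed quadruples of a reduced code}\label{sec:quadruples}

Throughout this section, $H=H^{t_1,\dots,t_s}$ is a reduced code, and we write
$x_j=(\zz_j,h^{(j)})$ for $1\leq j\leq4$.  We first show that the points
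$\zz_j$ of a closed quadruple are congruent in pairs.  Then we decide when
such a configuration is closed, and we count.

\begin{lemma}\label{lem:pairs}
If $(x_1,x_2,x_3,x_4)$ is closed, then at least one of the following holds:
\begin{enumerate}
\item[(a)] $\zz_1\equiv\zz_2$ and $\zz_3\equiv\zz_4$;
\item[(b)] $\zz_1\equiv\zz_3$ and $\zz_2\equiv\zz_4$;
\item[(c)] $p=2$, $\zz_1\equiv\zz_4$ and $\zz_2\equiv\zz_3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p^k$ be the largest order of the differences $\zz_j-\zz_1$.  If $k\leq1$,
then (a) holds, so let $k\geq2$.  By Lemma \ref{lem:values}(ii), there is
$v\in p^{k-2}\cH$ which vanishes at $\zz_1$ and equals $p^{s-2}$ at another of
the four points.  By Lemma \ref{lem:values}(i), all four values $v(\zz_j)$ lie
in $p^{s-2}\Z_{p^s}$.  Moreover,
$$
J=\{j:\ v_{s-2}(\zz_j)\neq0\}
$$
is a nonempty proper subset of $\{1,2,3,4\}$.  Only these last two properties
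of $v$ are used in the next paragraph.

For $u\in\cH$, the signed sum over the quadruple vanishes on each of the
codewords $\Phi(u+v)$, $\Phi(u)$ and $\Phi(v)$.  Hence, by Lemma
\ref{lem:carry},
\begin{equation}\label{eq:carries}
\sum_{j\in J}\eps_j\,\gamma\bigl(u(\zz_j),v(\zz_j)\bigr)=0
\quad\text{in }\Z_p,
\end{equation}
since there is no carry for $j\notin J$.  For $j\in J$, the carry is $0$ if
$u(\zz_j)=0$, and it is $1$ if $u(\zz_j)=-p^{s-2}$, whose digit of index $s-2$
is $p-1$.  Taking for $u$ the constant $-p^{s-2}$, we obtain
$\sum_{j\in J}\eps_j=0$ in $\Z_p$.  A sum of one or three of the signs is
$\pm1$.  Thus, $J=\{j,j'\}$ has two elements, and $\eps_j=-\eps_{j'}$ in
$\Z_p$.  If $\zz_j\not\equiv\zz_{j'}$, then Lemma \ref{lem:values}(ii) gives,
after a change of sign, a map $u$ with $u(\zz_j)=0$ and
$u(\zz_{j'})=-p^{s-2}$.  This contradicts \eqref{eq:carries}.  Hence,
$\zz_j\equiv\zz_{j'}$.

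In particular, $v_{s-2}(\zz_j)=v_{s-2}(\zz_{j'})\neq0$.  So, if we subtract
the constant $v(\zz_j)$ from $v$, the four values stay in $p^{s-2}\Z_{p^s}$,
and $J$ is replaced by its complement.  By the previous paragraph, the other
two points are congruent as well.  Finally, $\eps_j=-\eps_{j'}$ excludes the
pairs $\{1,4\}$ and $\{2,3\}$ when $p$ is odd.
\end{proof}

\begin{lemma}\label{lem:completion}
Let $x_1,x_2,x_3$ be coordinates with $\zz_1\equiv\zz_2$.  Put
$e=h^{(2)}-h^{(1)}$, and let $p^k$ be the order of $\zz_3-\zz_1$.  Then, there
is a closed quadruple $(x_1,x_2,x_3,x_4)$ with $\zz_3\equiv\zz_4$ if and only
if $e_i=0$ for all $i$ with $s-k<i\leq s-2$.
\end{lemma}

\begin{proof}
Suppose that such a quadruple exists, and let $s-k<i\leq s-2$.  By Lemma
\ref{lem:values}(ii), some $u\in p\cH$ has $u(\zz_1)=0$ and $u(\zz_3)=p^i$.
The maps in $p\cH$ are constant on the cosets of $G_1$, so $u(\zz_2)=0$ and
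$u(\zz_4)=p^i$.  The entries of $\Phi(u)$ on the quadruple are therefore
$0,0,h^{(3)}_i,h^{(4)}_i$, and so $h^{(3)}_i=h^{(4)}_i$.  The constant map
$p^i$ gives the entries $h^{(1)}_i,\dots,h^{(4)}_i$.  Hence,
$e_i=h^{(4)}_i-h^{(3)}_i=0$.

Conversely, suppose that the condition on $e$ holds.  Define $\dd\in G_1$ by
$\dd=\zero$ if $k\leq1$, and by $\dd=e_{s-k}\,p^{k-1}(\zz_3-\zz_1)$ if
$k\geq2$.  Put
$$
\zz_4=\zz_3+(\zz_2-\zz_1)-\dd,\qquad h^{(4)}=h^{(3)}+e,
$$
so that $\zz_3\equiv\zz_4$.  Let $u\in\cH$ and $c=\Phi(u)$.  There are
$\lambda,\lambda'\in\Z_p$ with $u(\zz_2)=u(\zz_1)+\lambda p^{s-1}$ and
$u(\zz_4)=u(\zz_3)+\lambda'p^{s-1}$.  By \eqref{eq:codeword},
$$
c(x_2)-c(x_1)=\lambda+\sum_{i=0}^{s-2}e_iu_i(\zz_1),\qquad
c(x_4)-c(x_3)=\lambda'+\sum_{i=0}^{s-2}e_iu_i(\zz_3).
$$
We check that these two expressions are equal.  If $k\leq1$, then
$\lambda=\lambda'$, and the sums agree by Lemma \ref{lem:values}(i).  If
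$k\geq2$, then the terms with $i<s-k$ agree by the same lemma, and those with
$i>s-k$ vanish.  The term with $i=s-k$ is compensated by $\lambda-\lambda'$,
because
$$
(\lambda-\lambda')\,p^{s-1}
=e_{s-k}\,p^{k-1}\bigl(u(\zz_3)-u(\zz_1)\bigr)
=e_{s-k}\bigl(u_{s-k}(\zz_3)-u_{s-k}(\zz_1)\bigr)\,p^{s-1}.
$$
Hence, the quadruple is closed.
\end{proof}

\begin{proposition}\label{prop:spectrum}
Put $\eta=2$ if $p=2$, and $\eta=1$ otherwise.  Then,
$$
\Sigma(H)=\bigl\{p^{s-1}|G_k|:\ 2\leq k\leq s\bigr\}\ \cup\
\bigl\{\eta\,p^{s-k+1}|G_1|:\ 2\leq k\leq s\bigr\}.
$$
\end{proposition}

\begin{proof}
First, let $\zz_1\equiv\zz_2$.  Let $\ell$ be the largest index at which
$h^{(1)}$ and $h^{(2)}$ differ, with $\ell=0$ if they are equal.  In all three
cases of Lemma \ref{lem:pairs}, a closed quadruple $(x_1,x_2,x_3,x_4)$ has
$\zz_3\equiv\zz_4$.  So, by Lemma \ref{lem:completion}, the coordinate $x_3$
is counted if and only if $\zz_3-\zz_1\in G_{s-\ell}$.  Since $h^{(3)}$ is
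arbitrary, $\nu(x_1,x_2)=p^{s-1}|G_{s-\ell}|$.  Every $\ell$ with
$0\leq\ell\leq s-2$ occurs, and this gives the first set.

Now, let $\zz_2-\zz_1$ have order $p^k$ with $k\geq2$.  Only the cases (b) and
(c) of Lemma \ref{lem:pairs} are possible.  For (b), we apply Lemma
\ref{lem:completion} to the triple $x_1,x_3,x_2$.  It shows that $x_3$ is
counted if and only if $\zz_3\equiv\zz_1$ and $h^{(3)}$ agrees with $h^{(1)}$
at the indices greater than $s-k$.  There are $p^{s-k+1}|G_1|$ such
coordinates.  When $p=2$, the case (c) is the case (b) with $x_1$ and $x_2$
exchanged.  It gives the same number of coordinates, and they are different
from the previous ones, as they have $\zz_3\equiv\zz_2$.  Hence,
$\nu(x_1,x_2)=\eta\,p^{s-k+1}|G_1|$.  Since $t_1\geq2$, the group $G$ has
elements of every order $p^2,\dots,p^s$, and this gives the second set.
\end{proof}

\section{The classification}\label{sec:classification}

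It remains to read the parameters from the spectrum.

\begin{theorem}\label{thm:main}
Let $p$ be any prime.  Two reduced codes $H^{t_1,\dots,t_s}$ and
$H^{t'_1,\dots,t'_{s'}}$ are equivalent if and only if $s=s'$ and
$(t_1,\dots,t_s)=(t'_1,\dots,t'_{s'})$.
\end{theorem}

\begin{proof}
Equal parameters give the same code.  For the converse, by Theorem
\ref{thm:GH} and Lemma \ref{lem:invariance}, it suffices to recover the
parameters of a reduced code $H$ from $\Sigma(H)$.  Since $t_1\geq2$,
\eqref{eq:orders} gives $|G_k|\geq p\,|G_{k-1}|$ for $1\leq k\leq s$.  As
$\eta\leq p$, the numbers in Proposition \ref{prop:spectrum} are ordered as
\begin{equation}\label{eq:chain}
\underbrace{\eta\,p\,|G_1|<\cdots<\eta\,p^{s-1}|G_1|}_{s-1\text{ terms}}
\ \leq\
\underbrace{p^{s-1}|G_2|<\cdots<p^{s-1}|G_s|}_{s-1\text{ terms}}.
\end{equation}
Thus, $\Sigma(H)$ has $2s-2$ or $2s-3$ elements, and this determines $s$.  Its
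smallest element then gives $|G_1|$, and its $s-1$ largest elements give
$|G_2|,\dots,|G_s|$.  By \eqref{eq:orders}, these orders determine all the
sums $t_1+\cdots+t_j$, and hence the parameters.
\end{proof}

\begin{example}\label{ex:spectra}
The two pairs below are examples from \cite{Full}.  In each pair, the codes
have the same length and kernels of the same dimension.  There, for $p=2$,
both pairs are separated by means of the rank formulas, and for odd $p$, the
second pair needs two steps of the descent.  The table lists the base $p$
logarithms of the elements of their spectra.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c||c|c|}
\hline
code & $G$ & $p$ odd & $p=2$\\
\hline\hline
$H^{4,0}$ & $\Z_{p^2}^3$ & $4,7$ & $5,7$\\
$H^{2,0,2}$ & $\Z_{p^3}\times\Z_p^2$ & $4,5,6,7$ & $5,6,7$\\
\hline
$H^{4,0,0}$ & $\Z_{p^3}^3$ & $4,5,8,11$ & $5,6,8,11$\\
$H^{2,0,2,0}$ & $\Z_{p^4}\times\Z_{p^2}^2$ & $4,5,6,9,10,11$
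& $5,6,7,9,10,11$\\
\hline
\end{tabular}
\end{center}
\end{example}

A code and its linear span have the same closed quadruples.  So the proof of
Theorem \ref{thm:main} also gives the following statement.

\begin{corollary}\label{cor:span}
The linear spans of two reduced codes with different parameters are not
permutation equivalent.
\end{corollary}

\section{The number of nonequivalent codes}\label{sec:counting}

For completeness, we derive from Theorem \ref{thm:main} the count obtained in
\cite{Full}, along the same lines as there.  The next lemma is due to
\cite{EquivZ2s,EquivZps} for $s\geq3$, and the case $s=2$ is in \cite{Full}.

\begin{lemma}\label{lem:lower}
If $s\geq2$, then $H^{1,t_2,\dots,t_s}$ is permutation equivalent to a code of
the family with $s-1$ parameters.
\end{lemma}

\begin{proof}
Every homomorphism from $p^i\Z_{p^s}$ to $\Z_{p^s}$ is a multiplication by a
scalar.  Hence, $\cH$ is the set of all affine maps $G\rightarrow\Z_{p^s}$,
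and the code depends, up to a permutation, only on $s$ and on the abstract
group $G$.  If $t_1=1$, then $p^{s-1}G=\{\zero\}$.  So the elements of $\cH$
are the maps $u=\alpha+pu'$, where $\alpha\in\{0,\dots,p-1\}$ and
$u':G\rightarrow\Z_{p^{s-1}}$ is affine.  The digits of $u$ are $\alpha$
followed by those of $u'$, and therefore
$$
\phi_s\bigl(u(\zz)\bigr)_h
=\phi_{s-1}\bigl(u'(\zz)+\alpha h_0p^{s-2}\bigr)_{(h_1,\dots,h_{s-2})}.
$$
The maps $(\zz,h_0)\mapsto u'(\zz)+\alpha h_0p^{s-2}$ are exactly the affine
maps $G\times\Z_p\rightarrow\Z_{p^{s-1}}$.  We thus obtain the code over
$\Z_{p^{s-1}}$ associated with the group $G\times\Z_p$.
\end{proof}

Let $\cP(n)$ denote the number of partitions of $n$.

\begin{theorem}[\cite{Full}]\label{thm:count}
Let $t\geq3$.  The codes $H^{t_1,\dots,t_s}$ of length $p^t$ with $s\geq2$
fall into $\cP(t+1)-\cP(t)$ equivalence classes for odd $p$, and into
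$\cP(t+1)-\cP(t)-1$ classes for $p=2$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:lower}, each of these codes is equivalent to a reduced code
or to $H^{t+1}$, and $H^{1,t-1}$ is equivalent to $H^{t+1}$.  So we have to
count the classes of the codes of length $p^t$ with $s\geq1$ and $t_1\geq2$.
By \eqref{eq:length}, the sums $t_1,\ t_1+t_2,\ \dots,\ t_1+\cdots+t_s$ put
these codes in bijection with the partitions of $t+1$ having no part equal to
$1$.  There are $\cP(t+1)-\cP(t)$ such partitions.

By Theorem \ref{thm:main}, an equivalence between two of these codes must
involve $H^{t+1}$.  This code consists of the affine maps
$\Z_p^t\rightarrow\Z_p$.  All the quadruples $(x_1,x_2,x_3,x_2+x_3-x_1)$ are
closed in it, so its spectrum is $\{p^t\}$.  By \eqref{eq:chain}, the spectrum
of a reduced code has one element only if $s=2$ and $|G_2|=\eta\,|G_1|$.  By
\eqref{eq:orders}, this means that $p=2$ and that the code is $H^{2,t-3}$.
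This binary code is linear \cite{Krotov}, and all binary linear Hadamard codes
of a given length are equivalent \cite{MS}.  Hence, there is no coincidence
for odd $p$, and there is exactly one for $p=2$.
\end{proof}

\section{Conclusions and further research}\label{sec:conclusions}

The parameters of a reduced code are determined by the four-term relations
among its coordinates.  The reason is that the carry into the top digit forces
every such relation to pair its coordinates modulo $G_1$, and the remaining
count measures the subgroups $G_k$.  The binary case differs from the others
only in that a third pairing is allowed, which produces the factor $\eta$.

Two questions are left open by this argument.  The spectrum says nothing about
the dimension of the linear span, so Corollary \ref{cor:span} does not decide
the conjectures of \cite{HadamardZps,EquivZps} on classification by the rank.
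Also, the spectrum is defined for every GH code, and one may ask whether it
separates the codes over mixed alphabets which are compared with the present
family in \cite{Profiles,OddPrimes} by kernel blocks and ranks.

\end{document}
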